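\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\def\<{\langle}
\def\>{\rangle}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\ii{\mathrm{i}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Non-minimal ideal Lagrangian submanifolds]{Curvature inequalities for Lagrangian submanifolds:\\ equality on open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Dillen, Van der Veken and Vrancken bounded every delta-invariant of a Lagrangian submanifold of a complex space form in terms of the mean curvature. Their bound can always be attained at one non-minimal point. For every dimension, every delta-invariant and every ambient curvature, we decide whether a non-minimal submanifold can attain it at all points. If $n_1+\ldots+n_k<n$, this happens exactly when $n_1=\ldots=n_k$ and $n=kn_1+1$. If $n_1+\ldots+n_k=n$, it happens exactly when $n_2,\ldots,n_k$ take fewer than $n_1$ different values, or at most $n_1$ values if the ambient space is hyperbolic. We also describe the local structure of these submanifolds when $n_1+\ldots+n_k<n$, when $n_1=2$, when all $n_i$ are equal and, under a non-degeneracy condition, in all other cases.
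\end{abstract}

\maketitle

\section{Introduction}

Let $M^n$ be a Lagrangian submanifold of a complex space form $\tilde M^n(4c)$, and let $\delta(n_1,\ldots,n_k)$ be one of Chen's \emph{delta-invariants} of $M^n$, where $2\leq n_1\leq\ldots\leq n_k\leq n-1$ and $n_1+\ldots+n_k\leq n$. By adding parts equal to $1$ if necessary, we complete $(n_1,\ldots,n_k)$ to a partition
$$n=m_1+\ldots+m_r,\qquad m_1\leq\ldots\leq m_r.$$
In this notation, the two inequalities of Chen, Dillen, Van der Veken and Vrancken \cite[Theorems 3.1 and 3.2]{CDVV} take the common form
\begin{equation}\label{ineq}
\delta(n_1,\ldots,n_k)\leq\frac{n^2s}{2(1+s)}\|H\|^2+c\sum_{i<j}m_im_j,\qquad s=\sum_{j=2}^r\frac{m_j}{m_j+2},
\end{equation}
where $H$ is the mean curvature vector. They also found the second fundamental form at a point of equality, and showed that such a point can have $H\neq0$. So the coefficient of $\|H\|^2$ cannot be lowered.

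A submanifold on which \eqref{ineq} is an equality everywhere is called \emph{ideal}. The strong form of optimality of \eqref{ineq} is the existence of a non-minimal ideal submanifold. This is no longer an algebraic question, because the equation of Codazzi intervenes. Non-minimal ideal submanifolds have been found and classified for $\delta(n-1)$ in \cite{BV,CDV}, for $\delta(2,2)$ with $n=5$ in \cite{CPW}, for $\delta(n_1,\ldots,n_1)$ with $n=kn_1+1$ in \cite{CVV}, and for $\delta(2,n-2)$ with $n\geq5$ in \cite{CDVV2}. The introduction of \cite{CVV} asserts that they exist for every tuple. However, $\delta(n_1)$-ideal submanifolds are known to be minimal when $n_1\leq n-2$, see \cite[Theorem 9.1]{CD}.

Our first aim is to settle the question for all tuples. Put
$$m=m_1,\qquad d=\text{the number of different values among }m_2,\ldots,m_r.$$
We prove in Theorem \ref{theo1} that a non-minimal ideal submanifold exists if and only if
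\begin{equation}\label{crit}
d=1,\qquad\text{or}\qquad d<m,\qquad\text{or}\qquad d=m\ \text{ and }\ c<0.
\end{equation}
In all other cases, \eqref{ineq} is strict on an open dense subset of $\{H\neq0\}$. The answer can depend on the ambient space: non-minimal $\delta(2,2,3)$-ideal submanifolds exist in $\C H^7$, but not in $\C^7$ or $\C P^7$. We also show that there are compact examples whenever $d<m$, and that all ideal submanifolds are Hamiltonian stationary whenever $d\geq2$.

Our second aim is to describe the examples. If the parts $m_j$ are not all equal, we obtain warped products with minimal fibres, provided that $m\leq2$ or that a non-degeneracy condition holds (Theorem \ref{theo2}). All the classifications listed above have $m\leq2$. If the parts are all equal, we obtain the boundaries at infinity of minimal ideal submanifolds of $\C H^{n+1}$ (Theorem \ref{theo3}). For $3\leq m<m_r$, we do not classify the degenerate examples, but Theorem \ref{theo1} covers them too.

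\section{Preliminaries}

All objects are smooth. For a subspace $L\subseteq T_pM^n$ with orthonormal basis $\{e_\alpha\}$, let $\tau(L)=\sum_{\alpha<\beta}K(e_\alpha\wedge e_\beta)$, and let $\tau=\tau(T_pM^n)$. Since $\tau(L)=0$ for a line, $\delta(n_1,\ldots,n_k)(p)$ is the maximum of $\tau-\sum_j\tau(L_j)$ over all orthogonal decompositions $T_pM^n=L_1\oplus\ldots\oplus L_r$ with $\dim L_j=m_j$. We call the $L_j$ \emph{blocks}, and we put
$$a_j=\frac1{m_j+2},\qquad a=\frac1{m+2}.$$

A \emph{cubic form} is a symmetric trilinear form $T$. We write $T(X)$ for the bilinear form $T(X,\cdot,\cdot)$ and for the associated endomorphism, and $T(X,Y)$ for the vector $T(X)Y$. Forms on a subspace are extended by orthogonal projection, and $g_E$ is the restriction of the metric $g=\<\cdot,\cdot\>$ to $E$. For a one-form $v$, a vector $y$ and a symmetric bilinear form $G$, we set
\begin{align*}
(v\cdot y)(X,Y)&=v(X)\<y,Y\>+v(Y)\<y,X\>,\\
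(v\odot G)(X,Y,Z)&=v(X)G(Y,Z)+v(Y)G(Z,X)+v(Z)G(X,Y).
\end{align*}

The second fundamental form $h$ of $M^n$ gives the cubic form $C=\<h(\cdot,\cdot),J\cdot\>$. The equation of Gauss reads
\begin{equation}\label{gauss}\begin{aligned}
\<R(X,Y)Z,W\>={}&\<C(X,W),C(Y,Z)\>-\<C(X,Z),C(Y,W)\>\\&+c\,(\<X,W\>\<Y,Z\>-\<X,Z\>\<Y,W\>),
\end{aligned}\end{equation}
and the equation of Codazzi says that $Q(X,Y,Z,W)=(\nabla_XC)(Y,Z,W)$ is totally symmetric. Conversely, a pair $(g,C)$ satisfying both equations comes locally from a Lagrangian immersion, unique up to congruence \cite{C}. Define $V$, $v$ and $S$ by
$$nH=(1+s)JV,\qquad v=\<V,\cdot\>,\qquad S=\nabla v.$$
Then $\tr C=(1+s)v$, so $S$ is symmetric and $v$ is closed. The submanifold is \emph{Hamiltonian stationary} if $\operatorname{div}JH=0$, that is, if $\tr S=0$.

Our first lemma restates the equality conditions of \cite{CDVV}. We include a short proof, since we also need their sufficiency.

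\begin{lemma}\label{lem1}
Equality holds in \eqref{ineq} at $p$ if and only if there are blocks $L_j$ and traceless cubic forms $T_j$ on $L_j$ such that $V$ lies in the sum of the blocks of dimension $m$ and
\begin{equation}\label{form}
C=\sum_jT_j+v\odot G,\qquad G=\sum_ja_jg_{L_j}.
\end{equation}
\end{lemma}

\begin{proof}
Fix any blocks. Let $t_i=\sum C(e,e)$, summed over an orthonormal basis of $L_i$, and let $t_{ij}$ be its component in $L_j$. By \eqref{gauss},
$$D:=\tau-\sum_j\tau(L_j)-c\sum_{i<j}m_im_j\leq\sum_{i<j}\<t_i,t_j\>-\sum_{i\neq j}\frac{|t_{ij}|^2}{m_i}.$$
Equality means that $C$ vanishes on vectors from three different blocks, and that $m_iC(X,X',Y)=\<X,X'\>\<t_{ij},Y\>$ for $X,X'\in L_i$, $Y\in L_j$, $i\neq j$. With $s_j=\sum_{i\neq j}m_ia_i$, the Cauchy--Schwarz inequality gives
$$2D\leq\sum_j\Big(\Big|\sum_it_{ij}\Big|^2-|t_{jj}|^2-\sum_{i\neq j}\frac{|t_{ij}|^2}{m_ia_i}\Big)\leq\sum_j\frac{s_j}{1+s_j}\Big|\sum_it_{ij}\Big|^2.$$
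The last step is an equality if and only if $t_{ij}=m_ia_it_{jj}$ for $i\neq j$. Finally, $s_j\leq s$, with equality if and only if $m_j=m$. This proves \eqref{ineq}, and the equality conditions together amount to those stated, with $V=\sum_jt_{jj}$.
\end{proof}

\begin{lemma}\label{lem2}
Every non-empty open subset of an ideal submanifold contains a non-empty open subset on which the blocks in Lemma \ref{lem1} can be chosen smoothly.
\end{lemma}

\begin{proof}
In a local orthonormal frame, $C$ is a smooth map into the semi-algebraic set $\mathcal K$ of cubic forms on $\R^n$ that admit such blocks. By semi-algebraic choice and stratification \cite{BCR}, $\mathcal K$ is a finite union of embedded submanifolds, on each of which the blocks can be chosen smoothly. Their preimages are locally closed and finite in number, so one of them has an interior point.
\end{proof}

The next two lemmas contain the information that we need from the equation of Codazzi.

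\begin{lemma}\label{lem3}
Assume that \eqref{form} holds with smooth blocks, and let $L_j\neq L_l$ be blocks of dimension $m$. Then $S(L_j,L_l)=0$ and $\tr_{L_j}S=\tr_{L_l}S$.
\end{lemma}

\begin{proof}
Each $\nabla_XT_i$ is traceless, and vanishes when two of its arguments are orthogonal to $L_i$. Also, $\nabla_XG$ vanishes on $L_j\oplus L_l$. Summing over an orthonormal basis of $L_l$, we obtain for $u,w\in L_j\oplus L_l$
\begin{equation}\label{trace}
\sum_eQ(u,w,e,e)=a\,(mS(u,w)+2S(u,w_l)),
\end{equation}
where $w_l$ is the $L_l$-component of $w$. Symmetry in $u$ and $w$ gives the first claim. The trace of \eqref{trace} over $L_j$ is $am\tr_{L_j}S$. It is symmetric in $j$ and $l$, which gives the second claim.
\end{proof}

The following lemma extends \cite[Lemma 2.1]{CVV}, where $F$ has rank one. Contractions of the equation of Codazzi are used in a similar way in \cite[Section 5]{CDVV2}.

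\begin{lemma}\label{lem4}
Let $TM^n=E\oplus F$ be a smooth orthogonal splitting with $V\in F$. Assume that $C=C_F+T+b\,v\odot g_E$, where $C_F$ is a cubic form on $F$, $T$ is a traceless cubic form on $E$ and $b\neq0$ is constant. For $X,Y\in E$ and $u,y\in F$, put
$$\sigma(X,Y)=(\nabla_XY)^F,\qquad P_Xu=-(\nabla_uX)^F,\qquad\Phi(y)=(C(y)-b\,v\cdot y)|_F.$$
Then, for $u,w,z\in F$:
\begin{itemize}
\item[(a)] $S(X,u)=v(P_Xu)=0$ and $S(X,Y)=-v(\sigma(X,Y))$;
\item[(b)] $Q(u,X,w,z)=\Phi(P_Xu)(w,z)$, so this is symmetric in $u,w,z$;
\item[(c)] $T(\nabla_uw)=0$ and $\Phi(\sigma(X,Y))=-b\<X,Y\>S|_F$.
\end{itemize}
\end{lemma}

\begin{proof}
Differentiating $v|_E=0$ gives $S(u,X)=v(P_Xu)$ and the last formula in (a). Differentiating the expression for $C$ gives (b) and, for $X,Y,Z\in E$ and any vector $A$,
\begin{align}
Q(X,Y,u,w)&=-\Phi(\sigma(X,Y))(u,w),\label{Q1}\\
Q(A,X,Y,w)&=b\<X,Y\>S(A,w)-T(X,Y,\nabla_Aw),\label{Q2}\\
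Q(u,X,Y,Z)&=(\nabla_uT+b\,S(u,\cdot)\odot g_E)(X,Y,Z).\label{Q3}
\end{align}
Let $e_1,\ldots,e_q$ be an orthonormal frame of $E$. The sum $\sum_\alpha Q(X,e_\alpha,e_\alpha,u)$ equals $bqS(X,u)$ by \eqref{Q2}, and $b(q+2)S(X,u)$ by \eqref{Q3}. So it vanishes, and (a) follows. Computing the same sum from \eqref{Q2} with $A=e_\alpha$ now gives
\begin{equation}\label{orth}
\sum_{\alpha,\beta}T(e_\alpha,e_\beta,X)\,\sigma(e_\alpha,e_\beta)=0.
\end{equation}
By \eqref{Q1} and \eqref{Q2},
$$T(e_\alpha,e_\beta,\nabla_uw)=\Phi(\sigma(e_\alpha,e_\beta))(u,w)+b\,\delta_{\alpha\beta}S(u,w).$$
Multiply by $T(e_\alpha,e_\beta,\nabla_uw)$ and sum over $\alpha$ and $\beta$. The right hand side becomes zero, by \eqref{orth} and $\tr T=0$. The left hand side becomes a sum of squares, and (c) follows.
\end{proof}

\section{The main results}

Let $p_1>\ldots>p_d$ be the different values among $m_2,\ldots,m_r$, let $k_i$ be the number of times that $p_i$ occurs among them, and put $b_i=1/(p_i+2)$. Thus
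$$n=m+\sum_{i=1}^dk_ip_i,\qquad 0<b_1<\ldots<b_d\leq a.$$

\begin{theorem}\label{theo1}
There is a non-minimal $\delta(n_1,\ldots,n_k)$-ideal Lagrangian submanifold of $\tilde M^n(4c)$ if and only if \eqref{crit} holds. Moreover:
\begin{itemize}
\item if \eqref{crit} fails, then on every Lagrangian submanifold, \eqref{ineq} is strict on an open dense subset of $\{H\neq0\}$;
\item if $d\geq2$, then every ideal submanifold is Hamiltonian stationary;
\item if $d<m$, then $S^{n-1}\times S^1$ admits an ideal immersion with nowhere vanishing mean curvature into each of $\C^n$, $\C P^n$ and $\C H^n$.
\end{itemize}
\end{theorem}

\begin{proof}
There are six steps. In the first five, $M^n$ is ideal with $V\neq0$, and we pass to smaller open subsets when necessary. In Steps 1 to 3 we assume only that $m_r>m$, which is automatic if $d\geq2$.

\smallskip
\noindent\emph{Step 1: Regrouping the blocks.} By Lemma \ref{lem2}, we may take the blocks to be smooth. After renumbering those of dimension $m$, we may assume that $V=V_1+\ldots+V_\ell$, where each $V_j\in L_j$ is nowhere zero. Put $W=L_1\oplus\ldots\oplus L_\ell$. We consider those $i$ for which some block outside $W$ has dimension $p_i$. They include $i=1$, and they include all $i$ if $\ell=1$. Define
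$$K_i=\{y\in W\ |\ v(y)=0,\ C(y)=b_i\,v\cdot y\}.$$
We may assume that $K_i$ has constant rank $\nu_i$. The $K_i$ are mutually orthogonal, since $C(V)$ acts on $K_i$ as $b_i|V|^2$. Let $E_i$ be the sum of $K_i$ and the blocks of dimension $p_i$ outside $W$. Let $B\subseteq W$ be the orthogonal complement of $\bigoplus E_i$, and let $\beta$ be its rank. Then $V\in B$, and \eqref{form} becomes
\begin{equation}\label{split}
C=C_B+\sum_i(\hat T_i+b_i\,v\odot g_{E_i}).
\end{equation}
Here $\hat T_i$ is the sum of the $T_j$ with $j>\ell$ and $m_j=p_i$, and $C_B$ is a cubic form on $B$ with
\begin{equation}\label{kappa}
\tr C_B=\kappa v,\qquad\kappa=(\ell m+2)a-\sum_i\nu_ib_i\geq(\beta+2)a.
\end{equation}

Lemma \ref{lem4} applies to each $E_i$. We write $\sigma_i$ and $\Phi_i$ for the corresponding tensors. For $y\perp E_i$, we have
\begin{align}
\tr_B\Phi_i(y)&=(\kappa-2b_i)v(y),\label{trPhi}\\
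\Phi_i(y)(w,Z)&=(b_j-b_i)v(w)\<y,Z\>\label{mixPhi}
\end{align}
whenever $j\neq i$, $Z\in E_j$ and $w\perp E_i\oplus E_j$. Furthermore,
\begin{equation}\label{inj}
y\in B\ \text{ and }\ \Phi_i(y)|_B=0\quad\Longrightarrow\quad y=0.
\end{equation}
Indeed, $\kappa>2b_i$, so \eqref{trPhi} gives $v(y)=0$. Then $y\in K_i\cap B=0$ by \eqref{split}.

\smallskip
\noindent\emph{Step 2: The connection.} Let $X,Y\in E_i$ and $Z\in E_j$ with $j\neq i$. Since $S(V,Z)=0$, Lemma \ref{lem4}(c) and \eqref{mixPhi} with $w=V$ show that $\sigma_i$ takes values in $B$. By Lemma \ref{lem4}(c) and \eqref{inj}, there is then a vector field $\eta_i\in B$ such that
\begin{equation}\label{eta}
\sigma_i(X,Y)=\<X,Y\>\eta_i,\quad\Phi_i(\eta_i)=-b_iS|_{E_i^\perp},\quad S|_{E_i}=-v(\eta_i)g_{E_i}.
\end{equation}

We claim that $P=P_X$ takes values in $B$ and that $PZ=0$. By Lemma \ref{lem4}(b) and \eqref{mixPhi}, for $u,w\perp E_i\oplus E_j$,
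\begin{equation}\label{PZ}
\Phi_i(PZ)(u,w)=(b_j-b_i)v(w)\<Pu,Z\>.
\end{equation}
Take the trace over $B$. By \eqref{trPhi} and $v(PZ)=0$, we get $\<PV,Z\>=0$. The symmetry of \eqref{PZ} in $u$ and $w$, with $w=V$, then gives $\<Pu,Z\>=0$. For $u\in E_j$ we also have $\<Pu,Z\>=\<X,\nabla_uZ\>=0$, by \eqref{eta}. So $P$ takes values in $B$, and \eqref{PZ} and \eqref{inj} give $PZ=0$.

Thus $\nabla_ZX\in E_i$ and $\nabla_XZ\in E_j$. For unit vector fields, it follows that $\<R(X,Z)Z,X\>=-\<\nabla_XX,\nabla_ZZ\>=-\<\eta_i,\eta_j\>$. Comparing with \eqref{gauss}, we find
\begin{equation}\label{obtuse}
\<\eta_i,\eta_j\>+b_ib_j|V|^2+c=0\qquad(i\neq j).
\end{equation}
For a unit vector $X\in E_i$ and $u\perp E_i$, equation \eqref{gauss} also gives
\begin{equation}\label{RXV}
\<R(X,u)V,X\>=b_iC(V,V,u)+(c-b_i^2|V|^2)v(u).
\end{equation}

\smallskip
\noindent\emph{Step 3: The vector $V$ lies in a single block.} Suppose that $\ell\geq2$. Call a symmetric bilinear form on $W$ \emph{balanced} if it is block diagonal and has the same trace on $L_1,\ldots,L_\ell$. For $y\in W$, we have
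$$(C(y)-b_1v\cdot y)|_W=\sum_{j\leq\ell}T_j(y)+a\,v(y)g_W+(a-b_1)\,v\cdot y,$$
and $b_1<a$. If this form is balanced, then so is $v\cdot y$. In that case $\<y,V_j\>$ does not depend on $j$, and it is zero because $(v\cdot y)(V_1,V_2)=0$. Evaluating $v\cdot y$ on $V_j$ and a vector of another block now gives $y=0$.

It follows first that $K_1=0$, so $W\perp E_1$. Next, $S|_W$ is balanced by Lemma \ref{lem3}, so $\eta_1=0$ by \eqref{eta}. Hence $S=0$, by \eqref{eta} and Lemma \ref{lem4}(a). Therefore $R(\cdot,\cdot)V=0$.

By \eqref{RXV} with $i=1$, we have $C(V,V)=\lambda V$ for some function $\lambda$, and $b_1|V|^2$ is a root of
$$\chi(x)=x^2-\lambda x-c|V|^2.$$
For $e$ in an orthonormal basis of $L_2$, formula \eqref{form} gives $C(V_1,e)=a|V_1|^2e+a\,v(e)V_1$ and $\sum_eC(e,e)=a(mV+2V_2)$. It also gives $C(V,V_1,V_2)=2a|V_1|^2|V_2|^2$. Substituting in \eqref{gauss}, we get
$$0=\sum_e\<R(e,V_1)V,e\>=m|V_1|^2(a\lambda-a^2|V|^2+c).$$
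So $a|V|^2$ is the other root of $\chi$, and $\lambda=(a+b_1)|V|^2$.

On $W$, the endomorphism $C(V)-2a\,v\otimes V$ preserves the blocks and multiplies $V$ by $\mu=\lambda-2a|V|^2<0$. Hence it multiplies each $V_j$ by $\mu$. The vector $y=|V_2|^2V_1-|V_1|^2V_2$ is orthogonal to $V$, so $C(V,y)=\mu y$ and
$$0=\<R(y,V)V,y\>=-\chi(\mu)|y|^2.$$
This is impossible, since both roots of $\chi$ are positive. We conclude that $\ell=1$. In particular, $\beta\leq m$ and there are exactly $d$ distributions $E_i$.

\smallskip
\noindent\emph{Step 4: Hamiltonian stationarity.} Assume that $d\geq2$. Restricting the second equation of \eqref{eta} to $E_j$ gives $b_jv(\eta_i)=b_iv(\eta_j)$. So $v(\eta_i)=b_i\theta$, with $\theta$ independent of $i$. The trace of the same equation over $B$ gives $(\kappa-2b_i)\theta=-\tr_BS$ for all $i$. As $b_1\neq b_2$, we obtain
$$\eta_i\perp V,\qquad S|_{E_i}=0,\qquad\tr_BS=0.$$
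Thus, on any ideal submanifold, $\tr S$ vanishes on a dense subset of $\{V\neq0\}$. It also vanishes on the interior of $\{V=0\}$, and hence everywhere.

For a unit vector field $X\in E_i$ we now have $\nabla_XV=0$ and $\nabla_VV\perp E_i$. Therefore $\<R(X,V)V,X\>=-S(V,\eta_i)$, and \eqref{RXV} becomes
\begin{equation}\label{ricci}
-S(V,\eta_i)=b_iC(V,V,V)+c|V|^2-b_i^2|V|^4.
\end{equation}

\smallskip
\noindent\emph{Step 5: Necessity of \eqref{crit}.} Suppose that \eqref{crit} fails, so that $d\geq2$. We work at one point. Put $B'=B\cap V^\perp$ and define $\pi:\R^d\to B'$ by $\pi(x)=\sum x_i\eta_i$. We show that $\pi$ is onto and that there is a $t\in\ker\pi$ with
\begin{equation}\label{t}
\sum_ib_it_i=1,\qquad c\sum_it_i\geq0.
\end{equation}

\smallskip
\textbf{Case 1: $c\geq0$ and $d\geq m$.} By \eqref{obtuse}, $\<\eta_i,\eta_j\><0$ for $i\neq j$. If $x\in\ker\pi$, then $y=\sum_{x_i>0}x_i\eta_i=-\sum_{x_j<0}x_j\eta_j$ satisfies $|y|^2\leq0$, so $y=0$. If some $x_i>0$ and some $x_j\leq0$, we would have $\<y,\eta_j\><0$. So the coordinates of a non-zero element of $\ker\pi$ are all positive or all negative, and $\dim\ker\pi\leq1$. Since $\dim B'=\beta-1\leq d-1$, we find that $d=\beta$, that $\pi$ is onto, and that $\ker\pi=\R t$ with $t$ as in \eqref{t}.

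\smallskip
\textbf{Case 2: $c<0$ and $d\geq m+1$.} Give $B\oplus\R$ the Lorentzian quadratic form $(u,x)\mapsto|u|^2+cx^2$. By \eqref{obtuse}, the vectors $\xi_i=(\eta_i+b_iV,1)$ are mutually orthogonal. No two are proportional, so at most one is null, and hence they are linearly independent. Since $\beta+1\leq d$, they form a basis and $d=\beta+1$. In particular, $\pi$ is onto. Define $t$ by $\sum t_i\xi_i=(V,0)$. Then \eqref{t} holds, and $\ker\pi\cap\{\sum x_i=0\}=\R t$.

\smallskip
In both cases, put $\zeta=\sum b_it_i\eta_i$. On $B$, equation \eqref{eta} reads $C(\eta_i)-b_i\,v\cdot\eta_i=-b_iS$. Multiplying by $t_i$ and summing gives $S|_B=v\cdot\zeta$. Applying the same equation to $V$ then gives
$$C(V)\eta_i=b_i|V|^2(\eta_i-\zeta).$$
In other words, $C(V)\circ\pi=|V|^2\pi\circ\Gamma$, where
$$(\Gamma x)_i=b_ix_i-b_it_i\sum_jb_jx_j.$$
The map $\Gamma$ preserves $\ker\pi$, annihilates $t$ and takes values in $\{\sum x_i=0\}$. In both cases it is therefore nilpotent on $\ker\pi$, and
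$$\tr_{B'}C(V)=|V|^2\tr\Gamma=|V|^2\Big(\sum_ib_i-\sum_ib_i^2t_i\Big).$$
Multiplying \eqref{ricci} by $t_i$ and summing gives
$$\frac{C(V,V,V)}{|V|^2}=|V|^2\sum_ib_i^2t_i-c\sum_it_i.$$
We add these two equations and use \eqref{t} and $d\leq\beta+1$:
$$\kappa|V|^2=\tr_BC(V)=|V|^2\sum_ib_i-c\sum_it_i\leq(\beta+1)a|V|^2.$$
This contradicts \eqref{kappa}, so \eqref{crit} is necessary. The set on which equality holds in \eqref{ineq} is closed, so the statement on strict inequality follows too.

\smallskip
\noindent\emph{Step 6: Examples.} We may assume that $c\in\{0,1,-1\}$. For $d=m=1$, examples are given in \cite{CVV}; see also Corollary \ref{cor} below. In the other cases we rotate a real quadric. This construction is known from the work of Joyce \cite{J} and Mironov \cite{M}, and our task is to choose the weights.

Let $A$ be an invertible real diagonal matrix, and put
$$\mathcal Q=\begin{cases}\{x\in\R^n\ |\ \<Ax,x\>=1\}&\text{if }c=0,\\
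\{x\in\R^{n+1}\ |\ \<Ax,x\>=0,\ \<x,x\>=c,\ x_0>0\}&\text{if }c=\pm1.\end{cases}$$
For $c=-1$, the inner product is Lorentzian, with timelike coordinate $x_0$. The map $\iota(x,t)=e^{\ii tA}x$ on $\mathcal Q\times\R$ is a Lagrangian immersion if $c=0$, and a horizontal lift of one under the Hopf fibration if $c=\pm1$. We have $\partial_t\perp T\mathcal Q$ and $|\partial_t|=|Ax|>0$. For $X,Y,Z$ tangent to $\mathcal Q$,
\begin{gather*}
C(X,Y,Z)=C(X,\partial_t,\partial_t)=0,\\
C(X,Y,\partial_t)=\<AX,Y\>,\qquad C(\partial_t,\partial_t,\partial_t)=\<A^2x,Ax\>.
\end{gather*}
Hence $\tr C=(\tr A)\,dt$, where for $c\neq0$ we use $\<Ax,x\>=0$.

For each $i$, assign the weight $b_i$ to $k_ip_i+1$ of the coordinates. There remain $m-d$ coordinates if $c=0$, and $m-d+1$ if $c\neq0$. Give them non-zero rational weights whose sum is $1-\sum b_i$. This number is at least $2a$, since $d\leq m$. Then $\tr A=1+s$, so $v=dt$ and $H$ vanishes nowhere.

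At a point $(x,t)$, choose a subspace $E_i\perp x$ of dimension $k_ip_i$ in the $i$th group of coordinates. It is tangent to $\mathcal Q$, and $C(X)=b_i\,v\cdot X$ for $X\in E_i$. So $C-\sum b_i\,v\odot g_{E_i}$ is a cubic form with trace $v$ on the $m$-dimensional space $L_1=(\bigoplus E_i)^\perp$. It therefore equals $T_1+a\,v\odot g_{L_1}$ with $T_1$ traceless. Dividing each $E_i$ into blocks of dimension $p_i$, we see from Lemma \ref{lem1} that the immersion is ideal.

Finally, we choose the remaining weights so that $\mathcal Q$ has the required shape. Let $d<m$. For $c=0$, take them positive. For $c=\pm1$, there are at least two of them. Give one of them, $\lambda_0$, to $x_0$, take the others positive, and let $|\lambda_0|$ be small with $c\lambda_0<0$. Then $\mathcal Q$ is a graph over the ellipsoid $\sum_{j\geq1}(\lambda_j-\lambda_0)x_j^2=|\lambda_0|$, where $\lambda_j$ is the weight of $x_j$. In all three cases $\mathcal Q\cong S^{n-1}$, and $\iota$ is periodic in $t$. If $d=m$ and $c=-1$, put $x_0$ in the first group. The single remaining weight is larger than $b_1$, so $\mathcal Q$ is not empty.
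\end{proof}

\begin{remark}
For $d\geq2$, the form $v$ is harmonic. Hence a closed ideal submanifold with vanishing first Betti number is minimal in this case.
\end{remark}

We turn to the structure of the examples. Below, $\<\cdot,\cdot\>$ and cubic forms are extended complex multilinearly to complex gradients.

\begin{theorem}\label{theo2}
Let $m_r>m$, and let $\nu_1,\ldots,\nu_d\geq0$ be integers with $\beta=m-\sum\nu_i\geq1$. Consider the following data, where $g_i$ and $C_i$ denote the metric and the cubic form of $N_i$:
\begin{itemize}
\item a Lagrangian submanifold $N_0$ of $\tilde M^\beta(4c)$, with a function $\phi$ without critical points such that $\tr C_0=(1-\sum\nu_ib_i)\,d\phi$;
\item positive functions $f_1,\ldots,f_d$ on $N_0$ and constants $c_1,\ldots,c_d$ such that the functions $z_i=f_ie^{\ii b_i\phi}$ satisfy
\begin{equation}\label{z}
\nabla^2z_i=\ii\,C_0(\nabla z_i)-cz_ig_0,\qquad\<\nabla z_i,\nabla\bar z_j\>+cz_i\bar z_j=c_i\delta_{ij};
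\end{equation}
\item minimal Lagrangian submanifolds $N_i$ of $\tilde M^{k_ip_i+\nu_i}(4c_i)$ such that $C_i$ is, at each point, a sum of traceless cubic forms on $k_i$ mutually orthogonal subspaces of dimension $p_i$.
\end{itemize}
Then $N_0\times\ldots\times N_d$ locally has an ideal Lagrangian immersion into $\tilde M^n(4c)$ with $H\neq0$ and
\begin{equation}\label{warp}
g=g_0+\sum_{i=1}^df_i^2g_i,\qquad C=C_0+\sum_{i=1}^df_i^2(C_i+b_i\,d\phi\odot g_i).
\end{equation}

Conversely, let $M^n$ be ideal with $H$ nowhere zero. Assume that $m\leq2$, or that no non-zero tangent vector $X\perp V$ satisfies $C(X)=b_i\,v\cdot X$ for any $i$. Then an open dense subset of $M^n$ is locally of this form.
\end{theorem}

\begin{proof}
Consider any pair $(g,C)$ of the form \eqref{warp}, and put $v=d\phi$, $B=TN_0$, $E_i=TN_i$ and $\eta_i=-\nabla\log f_i$. We sort the equations of Gauss and Codazzi by the position of their four arguments, using the curvature of a warped product and \eqref{Q1}--\eqref{Q3}.

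If some $E_i$ contains exactly one or exactly three arguments, both equations hold identically. If all four lie in $B$, we get the equations of $N_0$. Two arguments in $B$ and two in $E_i$ give
\begin{gather*}
-\nabla^2f_i=f_i\,(cg_0+b_iC_0(V)-b_i^2v\otimes v),\\
C_0(\nabla f_i)=b_i(f_i\nabla^2\phi+v\cdot\nabla f_i).
\end{gather*}
These are the real and imaginary parts of the first equation of \eqref{z}, multiplied by $e^{-\ii b_i\phi}$. That equation implies that $c_i=|\nabla z_i|^2+c|z_i|^2$ is constant. Two arguments in $E_i$ and two in $E_j$ give \eqref{obtuse} and $b_jv(\eta_i)=b_iv(\eta_j)$. Together, these form the second equation of \eqref{z} for $i\neq j$. Four arguments in $E_i$ give the equations of $N_i$, with the constant $|\nabla f_i|^2+f_i^2(b_i^2|V|^2+c)=c_i$.

It follows that the data define a Lagrangian immersion. Take the given subspaces of the $TN_i$ as blocks, and let $L_1$ be the orthogonal complement of their sum. Then $\dim L_1=m$ and $C|_{L_1}$ has trace $v$, so the immersion is ideal by Lemma \ref{lem1}.

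For the converse, we use Steps 1 to 3 above, and we first show that $P_X=0$ for $X\in E_i$. Under the second assumption, $\hat T_i$ has no kernel in $E_i$, and this follows from Lemma \ref{lem4}(c). If $m\leq2$, then $P_X$ takes values in $B\cap V^\perp$, which has dimension at most one. The cubic form $\Phi_i(P_Xu)(w,z)$ on $B$ then has a kernel of codimension at most one, so it is the cube of a linear form. It is traceless by \eqref{trPhi}, so it vanishes. Thus $P_X=0$ by \eqref{inj}.

Each $E_i^\perp$ is therefore totally geodesic, and each $E_i$ is integrable with totally umbilical leaves. The rank of $E_i$ is at least two, because $m=1$ forces $d=1$ by Step 5. For orthonormal $X,Y\in E_i$, equation \eqref{gauss} gives $R(X,Y)Y\in E_i$. The equation of Codazzi of a leaf in $M^n$ then shows that $\eta_i$ is parallel in its normal bundle. By Hiepko's theorem \cite{H,N}, these properties imply that the splitting is locally that of a warped product, with $g$ as in \eqref{warp}.

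The closed form $v$ vanishes on every $E_i$, so $v=d\phi$ for a function $\phi$ on $N_0$. By Lemma \ref{lem4}(b), $C_B$ is the lift of a cubic form $C_0$ on $N_0$. Let $X,Y,Z$ be lifted from $N_i$ and let $u$ be lifted from another factor. Comparing \eqref{Q2} and \eqref{Q3} gives
$$u\big(\hat T_i(X,Y,Z)\big)=2u(\log f_i)\,\hat T_i(X,Y,Z).$$
So $\hat T_i=f_i^2C_i$ for a cubic form $C_i$ on $N_i$, and \eqref{warp} holds. The conditions on the data follow from Step 1 and the first part of the proof.
\end{proof}

\begin{corollary}\label{cor}
Let $n_1+\ldots+n_k<n$. An ideal Lagrangian submanifold is minimal unless $n_1=\ldots=n_k=:q$ and $n=kq+1$. In that case, the non-minimal ones are given, locally on an open dense subset of $\{H\neq0\}$, by
$$g=dt^2+f^2g_1,\qquad C=(q+2)f^q\,dt^3+f^{q+2}\,dt\odot g_1+f^2C_1.$$
Here $f>0$ is any solution of $f''+cf+(q+1)f^{2q+1}=0$, and $N_1$ is any submanifold as in Theorem \ref{theo2} with $\nu_1=0$ and $c_1=f'^2+cf^2+f^{2q+2}$, for instance a totally geodesic one.
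\end{corollary}

\begin{proof}
We have $m=1$, so \eqref{crit} means that $d=1$. In Theorem \ref{theo2}, $N_0$ is then a curve with $C_0=\phi'dt^3$. The first equation of \eqref{z} gives $\phi''/\phi'=qf'/f$. After rescaling $f$ and orienting $t$ suitably, $\phi'=(q+2)f^q$. The rest of \eqref{z} gives the stated conditions.
\end{proof}

Explicit parametrizations of the submanifolds in Corollary \ref{cor} are given in \cite{CVV}. What is new here is that no other tuple with $n_1+\ldots+n_k<n$ gives non-minimal examples.

It remains to treat the case $m_1=\ldots=m_r$, that is, the invariant $\delta(m,\ldots,m)$ with $n=km$. We use the known description of the CR sphere as the boundary of complex hyperbolic space. For its role in the study of Legendrian and minimal submanifolds, see for example \cite{BB}.

Let $(\cdot,\cdot)$ be the Hermitian form of $\C^{n+2}_1$, with real part $\<\cdot,\cdot\>$. Fix a vector $\epsilon\neq0$ with $(\epsilon,\epsilon)=-c$, and consider the following open part of the boundary of $\C H^{n+1}(-4)$:
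$$\mathcal N=\{z\in\C_1^{n+2}\ |\ (z,z)=0,\ (z,\epsilon)=1\}.$$
For $c\neq0$, the map $z\mapsto z+\epsilon/c$ identifies $\mathcal N$ with the total space of the Hopf fibration over $\tilde M^n(4c)$. For $c=0$, $\mathcal N$ is the Heisenberg group over $\C^n$. Locally, Lagrangian immersions are exactly the projections of immersions $z:M^n\to\mathcal N$ with $(dz,z)=0$. For these, $g=\<dz,dz\>$ and
\begin{equation}\label{lift}
X(dz(Y))=dz(\nabla_XY)+\ii\,dz(C(X,Y))-\<X,Y\>(cz+\epsilon).
\end{equation}

Now let $\hat\iota:\hat M^{n+1}\to\{(z,z)=-1\}$ be a horizontal lift of a Lagrangian submanifold of $\C H^{n+1}(-4)$, with cubic form $\hat C$. Let $\xi$ be a unit tangent vector field of $\hat M^{n+1}$ along a hypersurface $M^n$, with $\hat C(\xi)=0$. The null vector $\psi=\hat\iota+d\hat\iota(\xi)$ represents the end point of the geodesic in the direction $\xi$. If $(\psi,\epsilon)\neq0$ and $z=\psi/(\psi,\epsilon)$ is an immersion, we call its projection to $\tilde M^n(4c)$ a \emph{boundary} of $\hat M^{n+1}$.

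\begin{theorem}\label{theo3}
Let $n_1=\ldots=n_k=m$ and $n=km$. Every boundary of a minimal $\delta(n_1,\ldots,n_k)$-ideal Lagrangian submanifold of $\C H^{n+1}(-4)$ is a $\delta(n_1,\ldots,n_k)$-ideal Lagrangian submanifold of $\tilde M^n(4c)$. Conversely, every such submanifold of $\tilde M^n(4c)$ has an open dense subset which is locally a boundary of this kind.
\end{theorem}

\begin{proof}
By Lemma \ref{lem1}, $M^n$ is ideal if and only if, for $T=C-a\,v\odot g$ and suitable blocks, every $T(X)$ preserves each block and is traceless on it. We shall use families $\Lambda$ of real $(n+2)$-dimensional subspaces on which $(\cdot,\cdot)$ is real and non-degenerate. For sections $y,y'$ of such a family, $\Theta_X(y,y')=\<Xy,\ii y'\>$ is tensorial and symmetric in $y$ and $y'$. If $\Lambda=\R\hat\iota\oplus d\hat\iota(T\hat M^{n+1})$, then $\Theta_X$ is $\hat C(X)$, extended by zero on $\hat\iota$.

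Let $\hat M^{n+1}$ be minimal and ideal, so that $\hat C=\sum T_j$. As $\hat C(\xi)=0$, the spaces $(\ker T_j)^\perp$ lie in $\xi^\perp$. We may therefore choose the $k$ blocks of dimension $m$ inside $\xi^\perp$. Since $\Theta_X(\psi,\cdot)=0$, the vector $d\psi(X)$ lies in $\Lambda\cap\psi^\perp=\R\psi\oplus\xi^\perp$. Hence $(dz,z)=0$. Put $\rho=(\psi,\epsilon)$. The $\xi^\perp$-component of $d\psi/|\rho|$ is an isometry $I:TM^n\to\xi^\perp$, and differentiating $z=\psi/\rho$ twice gives
$$C(X,Y,Z)=\hat C(X,IY,IZ)-(d\arg\rho\odot g)(X,Y,Z).$$
Taking traces gives $av=-d\arg\rho$. Pulling the blocks back by $I$, we see that the boundary is ideal.

Conversely, let $M^n$ be ideal, with smooth blocks. Take $u,w\in L_j$ and an orthonormal frame $\{e\}$ of another block $L_l$. By \eqref{trace},
$$amS(u,w)=\sum_eQ(e,e,u,w)=a(\tr_{L_l}S)\<u,w\>-T_j\Big(\sum_e\nabla_ee,u,w\Big).$$
Together with Lemma \ref{lem3}, this shows that $aS=\mu g-T(U)$ for a function $\mu$ and a vector field $U$. Choose a lift $z$ and a function $\phi$ with $d\phi=v$, and put
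\begin{gather*}
\psi=e^{-\ii a\phi}z,\qquad\tilde Y=d\psi(Y)+\<Y,U\>\psi,\\
N=e^{-\ii a\phi}(\ii a\,dz(V)-\epsilon-\ii\mu z).
\end{gather*}
We have $(\psi,\psi)=(d\psi,\psi)=(d\psi,N)=0$, $(d\psi,d\psi)=g$ and $(N,\psi)=-1$. So $\psi$, $N$ and the $\tilde Y$ span a family $\Lambda$ as above. From \eqref{lift} and $aS=\mu g-T(U)$ we obtain
$$X(d\psi(Y))\equiv d\psi(\nabla_XY)+\<X,Y\>N+\ii\,\widetilde{T(X,Y)}\pmod{\R\psi}.$$
Thus $\Theta_X(\psi,\cdot)=0$ and $\Theta_X(\tilde Y,\cdot)=\<\widetilde{T(X,Y)},\cdot\>$.

Let $\psi^*\in\Lambda$ be the null vector which is orthogonal to all $\tilde Y$ and satisfies $\<\psi,\psi^*\>=-\frac12$. By the symmetry of $\Theta_X$, we have $X\psi^*=\alpha(X)+\ii\gamma(X)\psi$, with $\alpha(X)\in\Lambda$ and $\gamma(X)\in\R$. The inner product of $d(d\psi^*)=0$ with $\ii\tilde Z$ gives
$$\<\alpha(Y),\widetilde{T(X,Z)}\>-\<\alpha(X),\widetilde{T(Y,Z)}\>+\gamma(Y)\<X,Z\>-\gamma(X)\<Y,Z\>=0.$$
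Take $Y$ in one block and sum over $X=Z$ in an orthonormal basis of another. This gives $m\gamma(Y)=0$, so $\gamma=0$.

Define $\hat\iota(x,t)=e^t\psi(x)+e^{-t}\psi^*(x)$. Then $(\hat\iota,\hat\iota)=-1$, and $\hat\iota$ and its first derivatives lie in $\Lambda$. Locally in $x$, the map $\hat\iota$ is an immersion for large $t$. It is therefore a horizontal lift of a Lagrangian submanifold of $\C H^{n+1}(-4)$. We have $\hat C(\partial_t)=0$. The orthogonal complement of $\partial_t$ consists of the vectors $\tilde Y$, and on it $\hat C(X)=\Theta_X$ corresponds to $T(X)$. So this submanifold is minimal and ideal, by Lemma \ref{lem1}. Since $\hat\iota+\partial_t\hat\iota=2e^t\psi$, it has $M^n$ as a boundary.
\end{proof}

\end{document}
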